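\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Sonic}{\Gamma_{\rm sonic}}
\newcommand{\Shock}{\Gamma_{\rm shock}}
\newcommand{\Wedge}{\Gamma_{\rm wedge}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Optimal Regularity of Regular Shock Reflection]
{A Short Proof of the Optimal Regularity of Regular Shock Reflection
for Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35M10, 35J70, 35R35, 35B65, 76H05}
\keywords{shock reflection, sonic arc, optimal regularity,
degenerate elliptic equations, barriers}

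\begin{abstract}
In the regular reflection of a plane shock by a wedge, the self-similar
potential flow equation changes type across a sonic arc that ends on the
reflected shock. Bae, Chen, and Feldman proved that the solution is
$C^{2,\alpha}$ up to this arc from the subsonic side, that its second radial
derivative jumps by $1/(\gamma+1)$ across the arc, and that its second
derivatives have no limit where the arc meets the shock. We give a short proof
of these results and of the underlying regularity theorem for nonlinear
degenerate elliptic equations. One subsolution, modeled on the exact
one-dimensional solutions, and one supersolution give the boundary expansion
directly for every $\alpha<1$. The singularity at the endpoint follows from
a first-order expansion of the mass flux.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior of regular shock reflection near its sonic
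arc. When a plane shock is regularly reflected by a wedge, the flow is
self-similar, and its potential solves a nonlinear equation of mixed type.
Behind the reflected shock, a uniform supersonic state adjoins a subsonic
region $\Omega$ along a circular arc $P_1P_4$. The ellipticity degenerates on
this arc, and the endpoint $P_1$ lies on the shock, which is a free boundary.

Chen-Feldman \cite{CF} constructed global solutions for large wedge angles and
showed that they are $C^{1,1}$ across the arc. Bae-Chen-Feldman \cite{BCF}
proved that this regularity is optimal, both across the arc and at $P_1$, and
that the solution is $C^{2,\alpha}$ in $\Omega$ up to the arc, away from $P_1$.
Their analysis rests on a regularity theorem for positive solutions of
perturbations of
\begin{equation}\label{model}
(2x-a\psi_x)\psi_{xx}+b\psi_{yy}-\psi_x=0\quad\text{in }\{x>0\},
\qquad \psi(0,y)=0 .
\end{equation}
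We give a new proof of these results: Theorems \ref{thm:reg}, \ref{thm:notC2},
and \ref{thm:main} below contain the theorems with the same numbers in
\cite{BCF}. There are two main simplifications.

The first is in the estimate $\psi=\frac{x^2}{2a}+O(x^{2+\alpha})$. In
\cite{BCF} it takes five successive barriers: one for a quadratic lower bound,
two for a small exponent $\alpha$, and two to raise the exponent. Now, if
$a\psi_x=xp(x)$, then \eqref{model} reads $(2-p)xp'=-p(1-p)$, which is solved by
\[
1-p=Axp^2,\qquad A>0 .
\]
These profiles equal $1$ at $x=0$, but are as small as we please at any fixed
$x>0$ when $A$ is large. Replacing $Ax$ by $Ax^\alpha$ gives a strict
subsolution that fits under any positive solution and already has the required
expansion. The upper bound also takes only one barrier.

The second is at $P_1$. The mass flux is stationary with respect to the speed
at a sonic point. If the second derivatives had a limit at $P_1$, this would
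reduce the Rankine-Hugoniot condition to an orthogonality relation between
explicit vectors, which fails because the shock is transversal to the arc.
No oblique derivative condition has to be derived, and no special sequences of
points are needed.

We keep from \cite{BCF} the general plan of barriers followed by rescaled
interior estimates, the positivity lemma, the reflection across the wedge, and
the idea of reaching a contradiction at $P_1$ from the jump conditions. The
parabolic rescaling, used also in \cite{CF}, goes back to
Daskalopoulos-Hamilton \cite{DH} and Lin-Wang \cite{LW}. The theory of
\cite{BCF} is presented in the monograph \cite{CFbook}, has been adapted to the
nonlinear wave system in \cite{CDX}, and has been applied to other
configurations in \cite{BCF2,CCHLW,CFGX}. The abstract of Dai's thesis
\cite{Dai} announces a direct proof of estimates near the arc for the solutions
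of \cite{CF}; we have not been able to compare its arguments with ours.

Section 2 describes the reflection configuration. Section 3 proves the
regularity theorem, using only linear elliptic theory. Section 4 applies it to
shock reflection. The last step of Section 4 serves only to show that the
constant in the $C^{2,\alpha}$ estimate is independent of a lower bound for
$\psi$ and of the ellipticity constants, which enter the proof in \cite{BCF}.
That step alone uses the ellipticity principle of Elling-Liu \cite{EL}.

\section{Self-Similar Potential Flow and the Reflection Configuration}

\subsection{The Equation}
Fix $\gamma>1$, densities $\rho_1>\rho_0>0$, and a wedge angle
$\theta_w\in(0,\frac\pi2)$. In the self-similar variables $(\xi,\eta)$, the
flow occupies $\Lambda=\{\eta>0,\ \eta>\xi\tan\theta_w\}$. The
pseudo-potential $\vphi$, density $\rho$, and sound speed $c$ satisfy
\begin{equation}\label{pf}
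\operatorname{div}(\rho D\vphi)+2\rho=0,\qquad
c^2=\rho^{\gamma-1}
=\rho_0^{\gamma-1}-(\gamma-1)\big(\vphi+\tfrac12|D\vphi|^2\big),
\end{equation}
with the slip condition $D\vphi\cdot\nu=0$ on $\partial\Lambda$. The equation
is elliptic where $|D\vphi|<c$. Across a shock, $\vphi$ and
$\rho D\vphi\cdot\nu$ are continuous. The incident shock $\{\xi=\xi_0\}$
separates the uniform states
\[
\vphi_0=-\tfrac12(\xi^2+\eta^2),\qquad \vphi_1=\vphi_0+u_1(\xi-\xi_0),
\]
of densities $\rho_0$ and $\rho_1$, where $u_1,\xi_0>0$ are determined by
these jump conditions. It meets the wedge at $P_0=(\xi_0,\xi_0\tan\theta_w)$.

\subsection{The Configuration}\label{sec:conf}
State (2) is a uniform state
\[
\vphi_2=\vphi_0+u_2(\xi-\xi_0)+v_2(\eta-\xi_0\tan\theta_w),
\qquad v_2=u_2\tan\theta_w>0,
\]
with density $\rho_2>\rho_1$ and sound speed $c_2$. It is supersonic at $P_0$
and satisfies the jump conditions with state (1) on the line
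$S_1=\{\vphi_1=\vphi_2\}$ through $P_0$. We call
$\rho_0,\rho_1,\gamma,\theta_w$, together with state (2), the \emph{data}.
Let $(r,\theta)$ be polar coordinates centered at the point $(u_2,v_2)$ of
the wedge, with unit vectors $e_r,e_\theta$, and put
\[
x=c_2-r,\qquad y=\theta-\theta_w .
\]
Then $D\vphi_2=-re_r$, and $\{x=0\}$ is the sonic circle of state (2).

The reflected shock $P_0P_1P_2$ lies in $\{\xi<\xi_0\}$, apart from $P_0$. It
follows $S_1$ until it first meets the sonic circle, at $P_1\in\Lambda$, and
continues as a curve $\Shock$ to a point $P_2$ on the negative $\xi$-axis.
Let $P_3$ be the origin, and let $P_4$ be the point $x=y=0$ of the wedge. The
domain $\Omega$ is bounded by $\Shock$, the segment $P_2P_3$, the segment
$\Wedge=P_3P_4$, and the arc $\Sonic=P_1P_4$ of the sonic circle. For
$\eps\in(0,c_2)$, let $\Omega_\eps=\Omega\cap\{0<x<\eps\}$.

\section{Regularity up to the Degenerate Boundary}

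We use the strong maximum principle, the interior Schauder estimate, and the
Harnack inequality \cite[Theorems 3.5 and 6.2, Corollary 9.25]{GT}, together
with three other linear facts. Let $\cL u=\sum a_{ij}u_{ij}+\sum b_iu_i$ be
uniformly elliptic with bounded coefficients in a disc $B\subset\mathbb R^2$,
and let $B'\Subset B$. The constants below depend on $B$, $B'$, and the bounds
for the ellipticity and the coefficients.
\begin{enumerate}
\item[(E1)] There is $\mu>0$ such that
$\|u\|_{C^{1,\mu}(B')}\le C(\|u\|_{L^\infty(B)}+\|\cL u\|_{L^\infty(B)})$ for
$u\in C^2(\overline B)$. This is \cite[Theorem 12.4]{GT}, the first-order
terms being absorbed by interpolation \cite[Lemma 6.32]{GT}.
\item[(E2)] If the $a_{ij}$ are continuous and $1<q<\infty$, then
$\|u\|_{W^{2,q}(B')}\le C(\|u\|_{L^q(B)}+\|\cL u\|_{L^q(B)})$ for
$u\in W^{2,q}(B)$, where $C$ depends also on $q$ and on the modulus of
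continuity of the $a_{ij}$ \cite[Theorem 9.11]{GT}.
\item[(E3)] If $u\in W^{2,2}(B)$, and the coefficients and $\cL u$ belong to
$C^{j-1,1}(B)$ for some $j\ge1$, then $u\in W^{j+2,q}_{\rm loc}(B)$ for all
$q<\infty$ \cite[Theorem 9.19]{GT}.
\end{enumerate}

\subsection{The Class of Equations and the Regularity Theorem}
Let $a,b,M,N,R,\hat r,\beta$ be positive constants. Write
$Q^+_{s,t}=(0,s)\times(-t,t)$ and $Q=Q^+_{\hat r,R}$. Consider
\begin{equation}\label{eq}
\cN\psi:=(2x-a\psi_x+O_1)\psi_{xx}+O_2\psi_{xy}+(b+O_3)\psi_{yy}
-(1+O_4)\psi_x+O_5\psi_y=0,
\end{equation}
where the functions $O_i\in C^1(Q)$ satisfy
\begin{equation}\label{O}
|O_1|\le Nx^2,\quad |DO_1|\le Nx,\qquad
|O_i|\le Nx,\quad |DO_i|\le N\quad(i=2,\dots,5).
\end{equation}
We study solutions such that
\begin{equation}\label{hyp}
\psi(0,y)=0,\qquad\quad \psi>0\ \text{ and }\
-Mx\le\psi_x\le\frac{2-\beta}{a}\,x\ \text{ in }Q .
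\end{equation}
We assume that \eqref{eq} is elliptic with respect to $\psi$, that is, the
matrix of its second-order coefficients is positive definite at each point of
$Q$. This follows from \eqref{O}--\eqref{hyp} if $\hat r$ is small, which is
the standing assumption in \cite{BCF}.

\begin{theorem}[Regularity Theorem]\label{thm:reg}
Let $\psi\in C(\overline Q)\cap C^2(Q)$ be such a solution. Then
$\psi\in C^{2,\alpha}(\overline{Q^+_{\hat r/2,R/2}})$ for every
$\alpha\in(0,1)$, and
\[
\psi_{xx}(0,y)=\frac1a,\qquad \psi_{xy}(0,y)=\psi_{yy}(0,y)=0
\qquad\text{for }|y|\le R/2 .
\]
\end{theorem}

For the rest of this section we fix $\alpha\in(0,1)$ and, replacing $\psi$ by
$a\psi$, assume that $a=1$.

\subsection{Expansion of $\psi$ at the Boundary}

\begin{proposition}\label{prop}
There is $r_0\in(0,\hat r/2]$, depending only on $b,N,R,\hat r,\alpha$, such
that
\begin{equation}\label{exp}
\big|\psi-\tfrac12x^2\big|\le Ax^{2+\alpha}\qquad\text{in }Q^+_{r_0,3R/4},
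\end{equation}
where $A=\max\{2r_0^{-\alpha},\sigma^{-2}\}$ and
$\sigma=\min_{|y|\le 7R/8}\psi(r_0,y)>0$.
\end{proposition}

\begin{proof}
Below, $C_0$ denotes a constant depending only on $b$, $N$, and $R$. Choose
$r_0\le\min\{1,\frac{\hat r}2,\frac b{2N}\}$ so small that
\begin{equation}\label{r0}
C_0x<\tfrac14(1-\alpha)x^\alpha\qquad\text{for }0<x\le r_0 .
\end{equation}
Fix $|y_0|\le 3R/4$, and set
\[
\mathcal R=\{0<x<r_0,\ |y-y_0|<R/8\},\qquad
\chi(y)=\cos^2k(y-y_0),\qquad k=4\pi/R .
\]
Thus $\chi(y_0)=1$, $\chi>0$ in $\mathcal R$, and $\chi=0$ on the sides
$|y-y_0|=R/8$. By \eqref{hyp}, $\psi\le x^2$. If $\psi-w$ has an interior
minimum, then $Dw=D\psi$ and $D^2w\le D^2\psi$ at that point, so that
$\cN w\le0$ there by ellipticity. Likewise, $\cN w\ge0$ at an interior maximum.

\smallskip
Step 1. \emph{Lower bound.} Define $p(x)\in(0,1)$ and the barrier $w^-$ by
\[
1-p=Ax^\alpha p^2,\qquad h(x)=\int_0^x s\,p(s)\,ds,\qquad w^-=\chi(y)h(x).
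\]
Logarithmic differentiation gives $(2-p)xp'=-\alpha p(1-p)$. Since
$h''=p+xp'$, this is the identity
\begin{equation}\label{ode}
(2-p)h''-p=(1-\alpha)\,p(1-p).
\end{equation}
Hence $p$ decreases, $0<h''\le p$, and $\frac12x^2p\le h\le xh'=x^2p$.

On three sides of $\mathcal R$ we have $w^-=0\le\psi$. On the side $x=r_0$, the
bound $p^2\le(Ax^\alpha)^{-1}$ gives $w^-\le A^{-1/2}\le\sigma\le\psi$.

In $\mathcal R$, by $\chi\le1$, $h''>0$, and \eqref{ode},
\[
(2x-w^-_x)w^-_{xx}-w^-_x=\chi x\big((2-\chi p)h''-p\big)
\ge(1-\alpha)\chi xp(1-p).
\]
Next, $|O_1w^-_{xx}|+|O_4w^-_x|\le2N\chi x^2p$. The three terms of $\cN w^-$
that contain $y$-derivatives add up to at least
$h\big((b+O_3)\chi''-3N|\chi'|\big)$. With $t=k(y-y_0)$ and $|O_3|\le b/2$,
\[
(b+O_3)\chi''-3N|\chi'|\ge bk^2\sin^2t-3bk^2\cos^2t-6Nk|\sin t\cos t|
\ge-\Big(3bk^2+\frac{9N^2}{b}\Big)\chi .
\]
Altogether,
\[
\cN w^-\ge\chi xp\,\big((1-\alpha)(1-p)-C_0x\big).
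\]
Now $1-p\ge x^\alpha/4$: this is clear if $p\le\frac12$, and otherwise it
follows from the definition of $p$ and $A\ge1$. So $\cN w^->0$ by \eqref{r0},
and $\psi-w^-$ has no interior minimum. Therefore
\[
\psi(x,y_0)\ge h(x)\ge\tfrac12x^2p\ge\tfrac12x^2(1-Ax^\alpha).
\]

\smallskip
Step 2. \emph{Upper bound.} Let
\[
w^+=(2-\chi)\frac{x^2}{2}+\frac{A}{2+\alpha}\,x^{2+\alpha}.
\]
Since $Ar_0^\alpha\ge2$, we have $w^+\ge x^2\ge\psi$ on $\partial\mathcal R$.
Suppose that $\psi-w^+$ has an interior maximum. At that point, put
$s=Ax^\alpha$ and $m=2-\chi+s$. Then $xm=w^+_x=\psi_x\le2x$, so that
$1+s\le m\le2$ and $w^+_{xx}=m+\alpha s\le3$. Hence
\[
(2x-w^+_x)w^+_{xx}-w^+_x=x\big(-m(m-1)+\alpha(2-m)s\big)\le-(1-\alpha)xs .
\]
The other terms of $\cN w^+$ add up to at most $C_0x^2$, because
$|w^+_x|\le2x$, $|w^+_{xx}|\le3$, and the $y$-derivatives of $w^+$ do not
involve $A$. Thus $\cN w^+<0$ at this point by \eqref{r0}, a contradiction.
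So $\psi\le w^+$ in $\mathcal R$, and we take $y=y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}}
The coefficients of \eqref{eq} are $C^1$ in $Q$, so (E3) gives
$\psi\in W^{3,q}_{\rm loc}(Q)\subset C^{2,\alpha}_{\rm loc}(Q)$ for large $q$.
It remains to estimate $W=\psi-\frac12x^2$ near $\{x=0\}$. The constants $r_1$
and $C$ below depend only on $b,M,N,R,\beta,\alpha,r_0$, and $A$.

\smallskip
Step 1. \emph{Rescaling.} Let $z_0=(x_0,y_0)\in Q^+_{r_1,R/2}$, where
$r_1\le\min\{r_0/2,R^2/16\}$. On the disc $B_{1/2}=\{S^2+T^2<\frac14\}$, define
\[
V(S,T)=x_0^{-2-\alpha}\,W(x,y),\qquad x=x_0(1+S),\quad y=y_0+\sqrt{x_0}\,T .
\]
Then $|V|\le C$ by \eqref{exp}, and \eqref{eq} becomes
\begin{equation}\label{V}
\begin{split}
\cL V:={}&\Big(1+S-x_0^\alpha V_S+\frac{O_1}{x_0}\Big)V_{SS}
+\frac{O_2}{\sqrt{x_0}}V_{ST}+(b+O_3)V_{TT}\\
&-(2+O_4)V_S+\sqrt{x_0}\,O_5V_T=f:=x_0^{-1-\alpha}(xO_4-O_1).
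\end{split}
\end{equation}
We regard $\cL$ as a linear operator. Its first coefficient equals
$(2x-\psi_x+O_1)/x_0$. So, by \eqref{O}--\eqref{hyp}, $\cL$ has bounded
coefficients and is uniformly elliptic, independently of $z_0$, if $r_1$ is
small. Apart from the term $x_0^\alpha V_S$, the coefficients are bounded in
$C^1(B_{1/2})$. Let $\partial$ stand for either of the operators
\[
x_0\partial_x=\partial_S,\qquad x_0\partial_y=\sqrt{x_0}\,\partial_T .
\]
By \eqref{O}, $|f|+|\partial f|\le Cx_0^{1-\alpha}\le C$.

\smallskip
Step 2. \emph{Interior estimate.} By (E1), $V$ is bounded in
$C^{1,\mu}(B_{2/5})$. This bounds the coefficients of $\cL$ in $C^\mu$, so (E2)
bounds $V$ in $W^{2,q}(B_{1/3})$ for each $q<\infty$. Differentiating
\eqref{V} gives
\[
|\cL(\partial V)|\le C\big(1+|D^2V|^2\big)\qquad\text{a.e. in }B_{1/3}.
\]
Applying (E2) to $\partial V$ with $q=2/(1-\alpha)$, and then Morrey's
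inequality, we obtain $\|\partial V\|_{C^{1,\alpha}(B_{1/4})}\le C$. Each second
derivative of $W$ has the form $x_0^\alpha\,\partial(\partial V)$, and
$|(S,T)|\le|z-z_0|/x_0$ for $z=(x,y)$. Hence
\begin{equation}\label{loc}
|D^2W(z_0)|\le Cx_0^\alpha,\qquad
|D^2W(z)-D^2W(z_0)|\le C|z-z_0|^\alpha\ \text{ if }|z-z_0|<\frac{x_0}{4}.
\end{equation}

\smallskip
Step 3. \emph{Conclusion.} Let $z,z_0\in Q^+_{r_1,R/2}$ with $x\le x_0$. If
$|z-z_0|\ge x_0/4$, the first bound in \eqref{loc} gives
$|D^2W(z)-D^2W(z_0)|\le2Cx_0^\alpha\le8C|z-z_0|^\alpha$. Otherwise the second
bound applies. Thus $W\in C^{2,\alpha}(\overline{Q^+_{r_1,R/2}})$, and $D^2W=0$
on $\{x=0\}$. \qed

\begin{remark}
In \cite{BCF}, a Schauder estimate is applied to the rescaled equation itself.
However, \eqref{O} gives only $|f_T|\le Cx_0^{1/2-\alpha}$, which is not a
uniform bound when $\alpha>\frac12$. Differentiating with $\partial$ avoids
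this difficulty.
\end{remark}

\section{Optimal Regularity on the Sonic Arc and at Its Endpoint}

The following class contains the regular reflection solutions of
\cite[Definition 4.1]{BCF}, and in particular those constructed in \cite{CF}.

\begin{definition}\label{def}
A regular reflection solution is a locally Lipschitz weak solution $\vphi$ of
\eqref{pf} in $\Lambda$, with the slip condition and the configuration of
Section {\rm\ref{sec:conf}}, such that
\begin{enumerate}
\item[(D1)] $\vphi=\vphi_0$ for $\xi>\xi_0$, $\vphi=\vphi_1$ for $\xi<\xi_0$
above the reflected shock, and $\vphi=\vphi_2$ in the region $P_0P_1P_4$;
\item[(D2)] $\vphi\in C^\infty(\Omega)\cap C^1(\overline\Omega)$, and
$|D\vphi|<c$ in $\Omega$;
\item[(D3)] $\vphi\ge\vphi_2$ on $\Shock$.
\end{enumerate}
\end{definition}

From now on, $\psi=\vphi-\vphi_2$, and $\ell$ is the affine function
$\vphi_1-\vphi_2$. Since $D^2\psi=D^2\vphi+I$, equation \eqref{pf} in $\Omega$
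is equivalent to
\begin{equation}\label{nd}
(c^2I-D\vphi\otimes D\vphi):D^2\psi=0 .
\end{equation}

\begin{lemma}\label{pos}
For every regular reflection solution, $\psi>0$ in $\Omega$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $\psi-\eps\eta$ also solves the linear equation
\eqref{nd}, so it attains its minimum on $\partial\Omega$. On the open segment
$\Wedge$, its inner normal derivative is $-\eps\cos\theta_w<0$. On $P_2P_3$,
including $P_3$, its $\eta$-derivative is $-v_2-\eps<0$. So the minimum is
attained on $\overline{\Shock\cup\Sonic}$, where $\psi\ge0$. Letting
$\eps\to0$ gives $\psi\ge0$. Since $\psi_\eta\ne0$ on $P_2P_3$, the strong
maximum principle gives $\psi>0$.
\end{proof}

In the $(x,y)$-coordinates, $D\vphi=-q_1e_r+q_2e_\theta$ with $q_1=r+\psi_x$ and
$q_2=\psi_y/r$. Then \eqref{nd} and the Bernoulli law read
\begin{gather}
(c^2-q_1^2)\psi_{xx}-\frac{2q_1q_2}{r}\Big(\psi_{xy}+\frac{\psi_y}{r}\Big)
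+(c^2-q_2^2)\Big(\frac{\psi_{yy}}{r^2}-\frac{\psi_x}{r}\Big)=0,\label{polar}\\
c^2=c_2^2-(\gamma-1)\big(\psi+r\psi_x+\tfrac12\psi_x^2+\tfrac12q_2^2\big).
\label{bern}
\end{gather}
After division by $c_2$, \eqref{polar} is \eqref{eq} with $a=\gamma+1$,
$b=1/c_2$, and
\[
c_2O_1=-x^2+(\gamma+1)\big(x\psi_x-\tfrac12\psi_x^2\big)
-(\gamma-1)\big(\psi+\tfrac12q_2^2\big).
\]
The terms $O_2,\dots,O_5$ are smooth functions of $(x,\psi,\psi_x,\psi_y)$,
for $x<c_2$, that vanish at the origin. Suppose that, in a rectangle
$\{0<x<\hat r,\ |y-y_*|<R\}$ with $\hat r\le c_2/2$,
\begin{equation}\label{c11}
\psi\in C^2,\qquad |D^2\psi|\le L,\qquad \psi=|D\psi|=0\ \text{ on }\{x=0\}.
\end{equation}
Then $|D\psi|\le Lx$ and $|\psi|\le Lx^2$, so \eqref{O} holds there, with $N$
depending only on $L$, $\gamma$, and $c_2$.

\begin{theorem}\label{thm:notC2}
A regular reflection solution is not $C^2$ in any neighborhood of an interior
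point of $\Sonic$.
\end{theorem}

\begin{proof}
Otherwise $\psi$, $D\psi$, and $D^2\psi$ vanish on $\Sonic$ near that point,
because $\psi=0$ in $P_0P_1P_4$. In a small rectangle we then have
\eqref{c11}, $|\psi_x|\le x/a$, and $\psi>0$. Theorem \ref{thm:reg} gives
$\psi_{xx}=1/a$ on the arc, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\vphi$ be a regular reflection solution. Assume that, for some
$\eps_0\in(0,c_2)$ and $\delta_0>0$,
\begin{enumerate}
\item[(a)] $\vphi\in
C^{1,1}\big(\overline{P_0P_1P_2P_3}\cap\{|r-c_2|<\eps_0\}\big)$;
\item[(b)] $|\psi_x|\le\frac{2-\delta_0}{\gamma+1}\,x$ in $\Omega_{\eps_0}$;
\item[(c)] $\Omega_{\eps_0}=\{0<x<\eps_0,\ 0<y<\hat f(x)\}$, where
$\hat f\in C^1([0,\eps_0])$ is nondecreasing and its graph is the part of
$\Shock$ in $\{0\le x\le\eps_0\}$.
\end{enumerate}
Then the following hold for every $P\in\overline{\Sonic}\setminus\{P_1\}$.
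\begin{enumerate}
\item[(i)] For every $\alpha\in(0,1)$, with $d=\operatorname{dist}(P,\Shock)$,
\[
\|\vphi\|_{C^{2,\alpha}(\overline{B_{d/2}(P)\cap\Omega_{\eps_0/2}})}\le K,
\]
where $K$ depends only on the data, $\eps_0$, $\alpha$, $d$, and
$\|\vphi\|_{C^{1,1}(\Omega_{\eps_0})}$.
\item[(ii)] $D_{rr}\vphi-D_{rr}\vphi_2\to\frac1{\gamma+1}$ at $P$ from $\Omega$.
\item[(iii)] The limit of $D_{rr}\vphi$ at $P$ from $\Omega$ exceeds its limit
from $\Lambda\setminus\overline\Omega$ by $\frac1{\gamma+1}$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iv)] $D^2\vphi$ has no limit at $P_1$ from $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are four steps.

\smallskip
Step 1. \emph{Reflection across the wedge.} The slip condition gives
$\psi_y(x,0)=0$. Hence the even extension of $\psi$ to
\[
\hat\Omega=\{0<x<\eps_0,\ |y|<\hat f(x)\}
\]
is $C^{1,1}$. It solves \eqref{polar} almost everywhere, since that equation is
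invariant under $y\mapsto-y$. The equation is elliptic for $y\neq0$ by (D2). On
$\{y=0\}$ we have $q_2=0$, and (b) gives $\psi\le x^2/(\gamma+1)$ and
\[
c^2-|D\vphi|^2=2rx+x^2-(\gamma+1)\big(r\psi_x+\tfrac12\psi_x^2\big)
-(\gamma-1)\psi\ge\delta_0rx>0 .
\]
So the equation is elliptic throughout $\hat\Omega$. Repeated use of (E3)
gives $\psi\in C^\infty(\hat\Omega)$. By Lemma \ref{pos} and the strong maximum
principle, $\psi>0$ in $\hat\Omega$.

\smallskip
Step 2. \emph{The sonic arc.} Let $0\le y_*<\hat f(0)$. The rectangle
$\{0<x<\eps_0/2,\ |y-y_*|<\hat f(0)-y_*\}$ lies in $\hat\Omega$ by (c). There
\eqref{c11} holds by (a), and \eqref{hyp} holds by (b) and Step 1. By Theorem
\ref{thm:reg}, $\psi$ is $C^{2,\alpha}$ up to $\{x=0\}$ near $(0,y_*)$, and
\begin{equation}\label{hess}
\psi_{xx}=\frac1{\gamma+1},\qquad\psi_{xy}=\psi_{yy}=0\qquad\text{at }(0,y_*).
\end{equation}
Since $D_{rr}=\partial_x^2$ and $\psi=0$ in $P_0P_1P_4$, this proves (ii) and
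(iii). Together with Step 1, it shows that the norm in (i) is finite.

\smallskip
Step 3. \emph{The point $P_1$.} Suppose that $D^2\vphi$ has a limit at $P_1$
from $\Omega$. Then $\psi_{xx},\psi_{xy},\psi_{yy}$ have limits there, which
must be the values in \eqref{hess}. Integrate along the curves
$y=\hat f(x)-\eps$, starting from $\Sonic$, and let $\eps\to0$. We find that,
on $\Shock$ as $x\to0$,
\begin{equation}\label{asy}
\psi_x=\frac{x}{\gamma+1}+o(x),\qquad\psi_y=o(x),\qquad\ell=\psi=O(x^2).
\end{equation}
By \eqref{bern}, $\rho=\rho_2(1-\psi_x/c_2)+O(x^2)$, so that
$\rho q_1=\rho_2r+O(x^2)$. As $q_2=o(x)$, the mass flux agrees with that of
state (2) to first order:
\[
\rho D\vphi=\rho_2D\vphi_2+o(x)\qquad\text{on }\Shock .
\]
Introduce the constant vector $n=D\ell$ and the affine vector field
\[
G=\rho_1D\vphi_1-\rho_2D\vphi_2=\rho_1n+(\rho_2-\rho_1)\,re_r .
\]
The function $G\cdot n$ has gradient $(\rho_2-\rho_1)n$, and it vanishes on
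$S_1=\{\ell=0\}$ by the jump condition. Thus $G\cdot n=(\rho_2-\rho_1)\ell$,
which is $O(x^2)$ on $\Shock$. Since $D\vphi_1-D\vphi=n-D\psi$ is normal to
$\Shock$, the jump condition on $\Shock$ gives
\[
0=(\rho_1D\vphi_1-\rho D\vphi)\cdot(n-D\psi)=-G\cdot D\psi+o(x)
=\frac{x}{\gamma+1}\,G\cdot e_r+o(x).
\]
At $P_1$, therefore, $G$ is orthogonal to both $n$ and $e_r$. Being a linear
combination of them, it vanishes. On the other hand, parametrize $\Shock$ by
$x$, and let $\tau$ be the tangent vector at $P_1$. Then $\tau\cdot e_r=-1$,
and $\tau\cdot n=0$ because $\ell=O(x^2)$. So
$G(P_1)\cdot\tau=-(\rho_2-\rho_1)c_2\ne0$. This contradiction proves (iv).

\smallskip
Step 4. \emph{The constant $K$.} Call a constant \emph{uniform} if it depends
only on the quantities listed in (i). The bound given by Steps 1--2 involves
three further quantities: the ellipticity in the interior, the number $\sigma$
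in Proposition \ref{prop}, and $\beta=\delta_0$. We remove them in turn.

\emph{Interior ellipticity.} We use \cite[Theorem 1]{EL} in the following form.
Given a disc $B$ and $\hat c>0$, there is $\delta>0$, depending only on
$\gamma$, $\hat c$, and the radius, with this property: if $\vphi\in C^3(B)$
solves \eqref{pf} with $\rho>0$ and $|D\vphi|\le c\le\hat c$, and
$g\in C^2(B)$ satisfies $|Dg|+|D^2g|\le\delta$, then
$|D\vphi|^2/c^2\le1-\delta$ at any interior maximum point of
$|D\vphi|^2/c^2+g$.

Since $\vphi\ge\vphi_2$, \eqref{pf} bounds $c$, and hence $|D\vphi|$, uniformly
on bounded parts of $\Omega$ and $\hat\Omega$. For a disc $B$ with closure in
one of these domains, let $g$ be a small concave paraboloid that vanishes on
$\partial B$, with $g\le\delta$. Then $|D\vphi|^2/c^2+g\le1$ in $B$. So
\eqref{nd}, divided by $c^2$, is uniformly elliptic in the concentric disc of
half the radius. The Harnack inequality and (E1) thus apply to $\psi$ with
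constants independent of the solution.

\emph{The lower bound.} The rectangle $\{0<x<\eps_0,\ |y|<\hat f(0)\}$ depends
only on the data and $\eps_0$. By the Harnack inequality, it suffices to bound
$\psi$ from below at one fixed point $Z$ of it. Since $\ell(P_0)=\ell(P_1)=0$
and $\ell_\eta<0$, the function $\ell$ is positive on the wedge line to the
left of $P_0$. Let $E$ be the intersection of $\Lambda$ with a thin convex
neighborhood of the segment from $P_3$ to the point $x=\eps_0/2$, $y=0$. Then
$\inf_E\ell>0$, and $\psi=\ell$ in $E\setminus\Omega$. Take $Z\in E$.

Suppose that $\psi^j(Z)\to0$ for a sequence of solutions, with subsonic regions
$\Omega^j$. The $\psi^j$ are nonnegative and uniformly Lipschitz in $E$, so a
subsequence converges uniformly. Each zero of the limit is the center of a
disc in which $\psi^j<\ell$, and which therefore lies in $\Omega^j$, for all
large $j$. By the Harnack inequality, the zero set of the limit is open, so it
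is all of $E$. Hence $E\subset\Omega^j$ for large $j$, and $D\psi^j\to0$
pointwise in $E$ by (E1). For a test function $\zeta$ supported near a point of
the negative $\xi$-axis close to $P_3$, the slip condition gives
\[
\int_E\big(\rho^jD\vphi^j\cdot D\zeta-2\rho^j\zeta\big)=0 .
\]
By dominated convergence, state (2) satisfies the same identity. This is
false, since $\partial_\eta\vphi_2=v_2\neq0$ on the axis. So $\sigma$ has a
uniform positive lower bound.

\emph{The constant $\beta$.} Proposition \ref{prop} involves neither $\beta$
nor $M$, so $W=a\psi-\frac12x^2$ satisfies \eqref{exp} with uniform constants.
By (a), $W_{xx}$ is uniformly bounded. Taylor's formula with increment
$x^{1+\alpha/2}$ then gives $|W_x|\le Cx^{1+\alpha/2}$. Hence \eqref{hyp} holds
with $\beta=\frac12$ and $M=1$ for $x$ below a uniform constant, and the proof
of Theorem \ref{thm:reg} gives a uniform $C^{2,\alpha}$ bound near the arc.

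The remaining points of $B_{d/2}(P)\cap\Omega_{\eps_0/2}$ are at a uniform
distance from $\partial\hat\Omega$. At these points, (b) gives
$c>q_1\ge\frac{\gamma-1}{2(\gamma+1)}c_2$. Near them, \eqref{nd} is therefore
uniformly elliptic, and its coefficients are uniformly Lipschitz by (a). The
interior Schauder estimate completes the proof of (i).
\end{proof}

\begin{remark}
The wedge angle is not listed among the parameters of $K$ in \cite{BCF}, but it
has to be regarded as fixed. For the solutions of \cite{CF}, $\psi\to0$ as
$\theta_w\to\frac\pi2$, while $\psi_{xx}=\frac1{\gamma+1}$ on the arc. So no
$C^{2,\alpha}$ bound holds uniformly in this limit.
\end{remark}

\begin{remark}
The same proofs give Theorems \ref{thm:notC2} and \ref{thm:main} for isothermal
flow, where $\gamma=1$, $c\equiv1$, and
$\rho=\rho_0e^{-\vphi-|D\vphi|^2/2}$.
\end{remark}

\end{document}
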